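\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\fS}{\mathfrak{S}}

\title[Moduli of hypersurfaces in a quadric]{The rationality of moduli spaces of hypersurfaces in a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the moduli space of complete intersections of a quadric and a hypersurface of degree $d$ in $\bP^{m-1}$, for $m\ge 5$. We prove that it is rational in every dimension if $d\ge 7$ is odd. If $d\ge 4$ is even, we prove that it is birational to the product of an affine space and a variety which depends only on $m$, and that it is rational when $m$ is not divisible by $8$.
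\end{abstract}
\maketitle

\section{Introduction}\label{sectintro}
A classical problem of invariant theory asks whether the quotient $\bP(V)/G$ is rational, for $V$ an irreducible representation of a classical group $G$ (see the surveys \cite{dolgachev} and \cite{bohning}). Katsylo \cite{katsylo1,katsylo2} and Bogomolov--Katsylo \cite{bk} gave a positive answer for binary forms, and B\"ohning--Graf von Bothmer \cite{bb} completed the case of ternary forms of large degree. In this paper we consider the problem for the basic series of irreducible representations of the orthogonal group, the spaces of harmonic forms.

\smallskip

The corresponding quotients are moduli spaces. For $d\ge3$, a general complete intersection of type $(2,d)$ in $\bP^{m-1}$ lies on a unique quadric. This quadric is smooth, and the second equation has a harmonic representative which is unique up to a scalar. Thus, the moduli space of these varieties up to projective equivalence is birational to
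$$\calM_{m,d}=\bP(H_d)/\Or(m),$$
where $H_d$ is the space of harmonic forms of degree $d$ in $m$ variables.

\smallskip

The previous results known to us concern small values of $m$. For $m=3$, the space $H_d$ is the space of binary forms of degree $2d$, and $\calM_{3,d}$ is rational by \cite{katsylo2,bk}. The space $\calM_{4,3}$ is birational to the moduli space of curves of genus $4$, which is rational by Shepherd-Barron \cite{sb4}. Ma \cite{ma} proved that the curves of bidegree $(a,b)$ on a quadric surface have rational quotient by $\SL(2)\times\SL(2)$ when $ab$ is even. The orthogonal invariants of the space of \emph{all} forms of even degree were described by G\"orlach--Hubert--Papadopoulo \cite{ghp} in three variables, and by Breloer \cite{breloer} in general. That representation has a summand $H_2$ which can be put in diagonal form, a reduction not available for the irreducible representation $H_d$.

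\smallskip

Our first result holds in all dimensions, with a bound on the degree which does not depend on the dimension.

\begin{theorem}\label{mainthm1}
Let $m\ge 5$ and let $d\ge 7$ be odd. Then $\calM_{m,d}$ is rational.
\end{theorem}

For even $d$, the birational type is governed by the quotient
$$\calN_m=(\Sym^2\bC^m\oplus\Sym^2\bC^m)/\Or(m)$$
of the space of pairs of symmetric matrices.

\begin{theorem}\label{mainthm2}
Let $m\ge5$ and let $d\ge 4$ be even. Then:
\begin{itemize}
\item[i)] $\calM_{m,d}$ is birational to the product of $\calN_m$ and an affine space;
\item[ii)] if $m$ is not divisible by $8$, then $\calM_{m,d}$ is rational.
\end{itemize}
\end{theorem}

For example, the $89$-dimensional moduli space of Calabi--Yau threefolds of type $(2,4)$ in $\bP^5$ is rational, and so is the $44$-dimensional moduli space of canonical surfaces of type $(2,4)$ in $\bP^4$. The two theorems do not settle every case. We prove nothing for $d=3$ and $d=5$. For $d$ even and $8\mid m$, we only reduce the question to one about $\calN_m$.

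\smallskip

The proofs follow the method of covariants, in the form used by Katsylo and Bogomolov for binary forms and by Shepherd-Barron \cite{sbplane} for plane curves. A covariant replaces the group by a finite group acting on a slice, and the slice is then projected from a linear space contained in it. In our situation the slice is an intersection of $\binom m2$ quadrics, and the finite group is the group of signed permutations. The main issue is to find a large invariant linear space on the slice. For $d$ even, the forms fixed by all sign changes give such a space. For $d$ odd there are no such forms. The new observation in this case is that, for a subspace of a suitable representation type, the condition of lying on the slice amounts to only four equations, whatever the value of $m$.

\smallskip

The paper is organized as follows. In section \ref{sectslice}, we introduce the slice, isolate the properties required of the linear space (Proposition \ref{propreduction}), and prove a nondegeneracy lemma. The linear spaces are constructed in section \ref{sectodd} for odd degree and in section \ref{secteven} for even degree. Section \ref{sectpairs} deals with $\calN_m$. The main theorems are proved in section \ref{sectproof}, and the remaining cases are discussed in section \ref{sectremarks}.

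\subsection{Notations and Conventions}\label{sectnotations}
We work over $\bC$, and we assume $m\ge5$ and $d\ge4$. A quotient $X/G$ means any variety with function field $\bC(X)^G$. We use the following notation:
\begin{itemize}
\item[-] $W=\bC^m$, with the quadratic form $Q=x_1^2+\dots+x_m^2$;
\item[-] $G=\Or(m)$, and $e=\binom m2=\dim G$;
\item[-] $\Gamma=\{\pm1\}^m\rtimes\fS_m\subset G$, the group of signed permutations;
\item[-] $V=H_d$, the kernel of $\Delta=\partial_1^2+\dots+\partial_m^2$ on forms of degree $d$.
\end{itemize}

The pairing $\langle f,g\rangle=f(\partial_1,\dots,\partial_m)g$ on forms of a given degree is symmetric and $G$-invariant, and multiplication by $x_i$ is adjoint to $\partial_i$. The space of forms of degree $d$ is the orthogonal direct sum of $V$ and the space of multiples of $Q$.

For $I\subset\{1,\dots,m\}$, let $V_I\subset V$ consist of the forms which are odd in $x_i$ for $i\in I$ and even in the other variables. Then $V=\bigoplus_I V_I$. We write $V_i$ and $V_{ij}$ for $V_{\{i\}}$ and $V_{\{i,j\}}$. Put $u_a=x_a^2$. If $d=|I|+2k$, reduction modulo $Q$ gives an isomorphism
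\begin{equation}\label{eqVI}
V_I\cong\Big(\prod_{i\in I}x_i\Big)\cdot\big(\bC[u_1,\dots,u_m]/(u_1+\dots+u_m)\big)_k,
\end{equation}
which is equivariant for the permutations preserving $I$. In particular, $\dim V_I=\binom{m+k-2}{k}$.

\section{Preliminary study of the slice}\label{sectslice}
We associate to $f\in V$ the symmetric matrix $q(f)$ with entries
$$q_{ij}(f)=\langle\partial_if,\partial_jf\rangle.$$
The map $q$ is $G$-equivariant. We have $q_{ij}(f+g)=q_{ij}(f)+b_{ij}(f,g)+q_{ij}(g)$, where
$$b_{ij}(f,g)=\langle\partial_if,\partial_jg\rangle+\langle\partial_jf,\partial_ig\rangle.$$
By considering sign changes, one gets the following rule, which we use repeatedly. For $i\ne j$, we have $b_{ij}(V_I,V_J)=0$ unless the symmetric difference of $I$ and $J$ is $\{i,j\}$. Similarly, $b_{ii}(V_I,V_J)=0$ unless $I=J$.

The slice is the $\Gamma$-stable cone
$$Z=\{f\in V\mid q_{ij}(f)=0\text{ for all }i<j\}.$$

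\subsection{Linear spaces on the slice}
Let $D\subset Z$ be a $\Gamma$-stable linear subspace. For $f\in V$, consider the linear map
$$\Phi_f:D\to\bC^e,\qquad \Phi_f(\delta)=\big(b_{ij}(f,\delta)\big)_{i<j}.$$
Since $D\subset Z$, the map $\Phi_f$ depends only on $f$ modulo $D$, and for $\delta\in D$ we have
\begin{equation}\label{eqlinear}
f+\delta\in Z\iff\Phi_f(\delta)=-\big(q_{ij}(f)\big)_{i<j}.
\end{equation}
Let $V^\sharp\subset V$ be the open set where $\Phi_f$ is surjective, and let $Z^\sharp=Z\cap V^\sharp$. Both are $\Gamma$-stable cones. The differentials of the $e$ equations of $Z$ are independent at each point of $Z^\sharp$. By (\ref{eqlinear}), $Z^\sharp$ is a bundle of affine spaces over the image of $V^\sharp$ in $V/D$. Thus, if it is not empty, $Z^\sharp$ is smooth, irreducible, and of codimension $e$ in $V$.

\begin{definition}
A $\Gamma$-stable linear subspace $D\subset Z$ is \emph{admissible} if there exists $f\in Z^\sharp$ such that $q(f)$ is not a scalar matrix.
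\end{definition}

To pass to invariants, we use the following standard form of the no-name lemma (cf.\ \cite{dolgachev,cts}).

\begin{lemma}\label{lemnoname}
Let $R$ and $R'$ be representations of $\Gamma$ such that $-1\in\Gamma$ acts on $R\oplus R'$ by a scalar and $\Gamma/\{\pm1\}$ acts faithfully on $\bP(R)$. Let $Y\subset R\oplus R'$ be a $\Gamma$-stable irreducible locally closed cone whose generic fiber over $R$ is a non-empty affine subspace. Then $\bC(\bP(Y))^\Gamma$ is purely transcendental over $\bC(\bP(R))^\Gamma$.
\end{lemma}
\begin{proof}
Let $L=\bC(\bP(R))$. The affine functions on the generic fiber of $\bP(Y)\dashrightarrow\bP(R)$ form a finite dimensional $L$-vector space, on which $\Gamma/\{\pm1\}$ acts semilinearly. By Galois descent, this space has an invariant basis $1,y_1,\dots,y_s$. The $y_i$ are coordinates on the generic fiber. Hence $\bC(\bP(Y))^\Gamma=L^\Gamma(y_1,\dots,y_s)$.
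\end{proof}

\begin{proposition}\label{propreduction}
Let $D$ be admissible, and let $R$ be a $\G am$-subrepresentation of $V/D$ such that $\Gamma/\{\pm1\}$ acts faithfully on $\bP(R)$. Then $\calM_{m,d}$ is birational to the product of $\bP(R)/\Gamma$ and an affine space.
\end{proposition}
\begin{proof}
By assumption, one of the differences $q_{ii}-q_{jj}$ is not identically zero on the irreducible variety $Z^\sharp$. By symmetry, the same holds for all $i\neq j$. Thus, the open set $Z'\subset Z^\sharp$ where the $q_{ii}$ are distinct is not empty.

An orthogonal matrix which conjugates a diagonal matrix with distinct entries to a diagonal matrix belongs to $\Gamma$. It follows that the natural map $G\times^\Gamma Z'\to V$ is injective. Its source has the same dimension as $V$, and it is irreducible because $\Gamma$ meets both components of $G$. The map is therefore birational. It commutes with $G$ and with the scalars, and we obtain
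$$\bC(\bP(V))^G\cong\bC(\bP(Z^\sharp))^\Gamma.$$
Choose $\Gamma$-equivariant splittings $V\cong V/D\oplus D$ and $V/D= R\oplus R'$. The claim follows by applying Lemma \ref{lemnoname} to $Z^\sharp\to V/D$, and then to $V/D\to R$.
\end{proof}

\subsection{A nondegeneracy lemma}
The surjectivity of $\Phi_f$ will be deduced from the following statement.

\begin{lemma}\label{lemnondeg}
Let $i\ne j$, and let $f$ belong to $V_i$ or to $V_{ij}$. If $b_{ij}(f,V)=0$, then $f=0$. Consequently, for $d$ odd, $b_{ij}$ is a perfect pairing between $V_i$ and $V_j$. For $d$ even, it embeds $V_{ij}$ in the dual of $V_\emptyset$.
\end{lemma}
\begin{proof}
We can take $(i,j)=(1,2)$. Assume that $f\neq0$. Let $\Theta=x_1\partial_2+x_2\partial_1$, so that $b_{12}(f,g)=\langle\Theta f,g\rangle$. The hypothesis says that $Q$ divides $\Theta f$. The form $h=\partial_1\partial_2f$ is harmonic, and we have $\Delta\Theta f=4h$ and $\Delta(Qh)=(2m+4d-8)h$. Since a harmonic multiple of $Q$ is zero, we get
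\begin{equation}\label{eqtheta}
(m+2d-4)\,\Theta f=2Q\,\partial_1\partial_2f.
\end{equation}
Let $f^{(s)}$ be the non-zero part of $f$ of lowest degree $s$ in $x_1,x_2$. The terms of degree $s-2$ in (\ref{eqtheta}) and in $\Delta f=0$ give
$$\partial_1\partial_2f^{(s)}=0,\qquad(\partial_1^2+\partial_2^2)f^{(s)}=0.$$
If $f\in V_{12}$, then $x_1x_2$ divides $f^{(s)}$, and the first equation is a contradiction. If $f\in V_1$, the first equation gives $f^{(s)}=x_1^sA(x_3,\dots,x_m)$, and the second gives $s=1$.

To exclude the last case, we use the variables $z=x_1+\sqrt{-1}x_2$ and $w=x_1-\sqrt{-1}x_2$. Write $f=\sum f_n$, where $f_n$ collects the monomials with $\deg_z-\deg_w=n$. The $f_n$ are harmonic. They are mutually orthogonal for the positive definite Hermitian product $(g,g')=\langle g,\overline{g'}\rangle$, where the bar conjugates the coefficients with respect to the $x_a$. The operator $E=w\partial_z$ satisfies $(Eg,g')=2(\partial_zg,\partial_wg')$. Its adjoint is $E^*=z\partial_w$, and $\Theta=\sqrt{-1}(E-E^*)$.

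Put $a_n=(Ef_{n+2},f_n)$. The relation $(\Theta f,f_n)=0$ reads $a_n=\overline{a_{n-2}}$. Since $a_n=0$ for large $n$, all the $a_n$ vanish. As $f$ is even in $x_2$, exchanging $z$ and $w$ takes $f_1$ to $f_{-1}$. This exchange fixes $\partial_zf_1$, which depends on $z,w$ only through $zw$. Thus $\partial_wf_{-1}=\partial_zf_1$, and
$$0=a_{-1}=2(\partial_zf_1,\partial_zf_1).$$
Since $z$ divides $f_1$, we conclude that $f_1=0$. But the part of $f_1$ of degree one in $z,w$ is $\frac12zA\ne0$, a contradiction.
\end{proof}

\section{The case of odd degree}\label{sectodd}
In this section $d=2k+1$ with $k\ge3$. We denote by $\fS_{m-1}$ and $\fS_{m-2}$ the groups of permutations of $\{2,\dots,m\}$ and $\{3,\dots,m\}$. Let $\sigma$ be the transposition $(1\,2)$. The formula
$$\beta(f,g)=b_{12}(f,\sigma g)$$
defines a symmetric bilinear form on $V_1$, invariant under $\fS_{m-2}$.

\begin{lemma}\label{lemisotropic}
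There exists an $\fS_{m-1}$-stable subspace $D_1\subset V_1$ on which $\beta$ vanishes, and which is isomorphic to the permutation representation $\bC^{m-1}$. Furthermore, $V_1/D_1$ contains a non-zero $\fS_{m-1}$-invariant vector.
\end{lemma}
\begin{proof}
By (\ref{eqVI}), we have $V_1\cong\bC[u_2,\dots,u_m]_k$ as a representation of $\fS_{m-1}$. Let $p_l=u_2^l+\dots+u_m^l$. The space $V_1^{\fS_{m-1}}$ has dimension at least $3$, since it contains $p_1^k$, $p_1^{k-2}p_2$, and $p_1^{k-3}p_3$.

Let $U=\{(c_2,\dots,c_m)\mid\sum c_a=0\}$ be the standard irreducible representation. Consider the three equivariant maps $U\to V_1$ which send $c$ to
$$p_1^{k-1}\sum c_au_a,\qquad p_1^{k-3}p_2\sum c_au_a,\qquad p_1^{k-2}\sum c_au_a^2.$$
For $c=(1,-1,0,\dots,0)$, their values are the products of $p_1^{k-3}(u_2-u_3)$ with the linearly independent polynomials $p_1^2$, $p_2$, and $p_1(u_2+u_3)$. Hence $\dim\mathrm{Hom}_{\fS_{m-1}}(U,V_1)\ge3$.

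The restriction of $U$ to $\fS_{m-2}$ is the sum of the trivial and the standard representation. Thus, the $\fS_{m-2}$-invariant bilinear forms on $U$ form a space of dimension $2$, and the invariant linear forms a space of dimension $1$. It follows that $\varphi^*\beta=0$ is a system of two homogeneous quadratic equations for $\varphi\in\mathrm{Hom}_{\fS_{m-1}}(U,V_1)$. We fix a non-zero solution $\varphi$; it is injective. Similarly, the conditions
$$\beta(v,\varphi(U))=0,\qquad\beta(v,v)=0$$
are one linear and one quadratic homogeneous equation for $v\in V_1^{\fS_{m-1}}$. We fix a non-zero solution $v$, and take $D_1=\varphi(U)\oplus\bC v$. The last assertion holds because $D_1$ has only one invariant line.
\end{proof}

Let $D_i\subset V_i$ be the image of $D_1$ under any permutation taking $1$ to $i$, and let $D=\bigoplus_iD_i$. This subspace is $\Gamma$-stable. For $f=\sum f_i$ with $f_i\in V_i$, we have
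\begin{equation}\label{eqbilinear}
q_{ij}(f)=b_{ij}(f_i,f_j)\quad(i\neq j),\qquad q_{aa}(f)=\sum_iq_{aa}(f_i).
\end{equation}
By construction $b_{12}(D_1,D_2)=0$, and by symmetry $b_{ij}(D_i,D_j)=0$ for all $i\ne j$. Thus, $D\subset Z$.

\begin{proposition}\label{propodd}
The subspace $D$ is admissible, and $V/D$ contains a copy of the representation $W$ of $\Gamma$.
\end{proposition}
\begin{proof}
We first show that, for general $g\in\bigoplus V_i$, the restriction of $\Phi_g$ to $D_2\oplus\dots\oplus D_m$ is surjective. By Lemma \ref{lemnondeg}, for $j\neq i$ every linear form on $D_i$ can be written as $b_{ij}(g_j,\cdot)$ with $g_j\in V_j$. Since $\dim D_i=m-1$, we can choose $g_1,\dots,g_m$ such that, for each $i$, the $i-1$ forms $b_{ij}(g_j,\cdot)$ with $j<i$ are linearly independent on $D_i$ (each $i$ imposes a non-empty open condition). Let $g(t)=\sum t^jg_j$. For $j<i$, the component of $\Phi_{g(t)}(\delta)$ indexed by $(j,i)$ is $t^j$ times
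$$b_{ij}(g_j,\delta_i)+t^{i-j}b_{ij}(g_i,\delta_j).$$
These $e$ linear forms are independent on $D_2\oplus\dots\oplus D_m$ for $t=0$, and hence for general $t$. This proves the claim.

Next, $q(g_1)$ is not scalar for general $g_1\in V_1$. Indeed, the real form $\mathrm{Re}(x_1+\sqrt{-1}x_2)^d$ has $q_{11}>0$ and $q_{33}=0$. Take $g=\sum g_i$ general. By (\ref{eqlinear}), there exists $\delta\in D_2\oplus\dots\oplus D_m$ such that $f=g+\delta\in Z^\sharp$. The component of $f$ in $V_1$ is $g_1$. By (\ref{eqbilinear}), the form
$$f(t)=tg_1+f_2+\dots+f_m$$
lies in $Z$ for all $t$, and $q(f(t))=t^2q(g_1)+q(f(0))$. Thus, for general $t$, we have $f(t)\in Z^\sharp$ and $q(f(t))$ is not scalar.

Finally, the $\Gamma$-orbit of a non-zero $\fS_{m-1}$-invariant vector of $V_1/D_1$ spans a copy of $W$ in $V/D$.
\end{proof}

\section{The case of even degree}\label{secteven}
In this section $d$ is even and $D=V_\emptyset$. This is a $\Gamma$-stable linear subspace of $Z$. The $(i,j)$ component of $\Phi_f$ depends only on the component of $f$ in $V_{ij}$.

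\subsection{Degree at least six}
Here $\Phi_f$ has a kernel, which we can use to move along $Z^\sharp$.

\begin{proposition}\label{propeven}
For even $d\ge6$, the subspace $D=V_\emptyset$ is admissible.
\end{proposition}
\begin{proof}
By Lemma \ref{lemnondeg} and (\ref{eqVI}), the image $F_{ij}\subset D^*$ of $V_{ij}$ under $b_{ij}$ has dimension at least $\binom m2=e$. Let $\delta_0=\mathrm{Re}(x_1+\sqrt{-1}x_2)^d\in D$. The forms in $F_{ij}$ which vanish at $\delta_0$ form a space of dimension at least $e-1$. All the forms in $F_{34}$ vanish at $\delta_0$, because $\partial_3\delta_0=\partial_4\delta_0=0$. We order the $e$ pairs $\{i,j\}$ with $\{3,4\}$ last. We can then choose successively linearly independent forms $b_{ij}(g_{ij},\cdot)\in F_{ij}$, all vanishing at $\delta_0$.

For $g=\sum g_{ij}$, the map $\Phi_g$ is surjective and $\Phi_g(\delta_0)=0$. By (\ref{eqlinear}), there exists $f\in g+D$ such that $f+t\delta_0\in Z^\sharp$ for all $t$. The coefficient of $t^2$ in $(q_{11}-q_{33})(f+t\delta_0)$ is $q_{11}(\delta_0)>0$.
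\end{proof}

\subsection{Quartics}
For $d=4$ we have $\dim D=e$, and an explicit computation is needed. We write a quartic as $f=\sum f_{abcl}x_ax_bx_cx_l$, with $f_{abcl}$ symmetric in the indices. It is harmonic if and only if $\sum_af_{aacl}=0$ for all $c,l$. After dividing $q$ and $b$ by a positive constant, we have
$$q_{ij}(f)=\sum_{a,b,c}f_{iabc}f_{jabc}.$$

\begin{proposition}\label{propquartic}
For $d=4$, the subspace $D=V_\emptyset$ is admissible.
\end{proposition}
\begin{proof}
An element $\delta\in D$ is the same as a symmetric matrix $T_{ab}=\delta_{aabb}$ whose rows sum to zero. For $i\neq j$, define $\psi^{ij}\in V_{ij}$ by
$$\psi^{ij}_{ijaa}=\begin{cases}m-2&\text{if }a\in\{i,j\},\\-2&\text{otherwise.}\end{cases}$$
We compute
$$\sum_{a,b,c}\delta_{iabc}\psi^{ij}_{jabc}=3\sum_aT_{ia}\psi^{ij}_{ijaa}-2T_{ii}\psi^{ij}_{ijii}=3mT_{ij}+(m+4)T_{ii}.$$
Thus, for $\psi=\sum_{i<j}\psi^{ij}$,
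$$b_{ij}(\psi,\delta)=6mT_{ij}+(m+4)(T_{ii}+T_{jj}).$$
Suppose that these expressions vanish for all $i\neq j$. Summing over $j\ne i$, we get
$$(m^2-4m-8)T_{ii}+(m+4)\,\mathrm{tr}\,T=0.$$
Summing over $i$ gives $(2m^2-8)\,\mathrm{tr}\,T=0$. Since $m^2-4m-8$ has no integer roots, it follows that $T_{ii}=0$ for all $i$, and then that $T=0$. Hence $\Phi_\psi$ is an isomorphism. By (\ref{eqlinear}), there is a unique $f\in(\psi+D)\cap Z$. It belongs to $Z^\sharp$, and by uniqueness it is fixed by $\fS_m$.

Assume that $q$ is scalar on $Z^\sharp$. Near $f$, the function $q_{11}-q_{22}$ vanishes on the smooth variety cut out transversally by the $q_{ij}$, $i<j$. Therefore, there are unique constants $\omega_{ij}$ such that
\begin{equation}\label{eqconormal}
b_{11}(f,h)-b_{22}(f,h)=\sum_{i<j}\omega_{ij}b_{ij}(f,h)\qquad\text{for all }h\in V.
\end{equation}
The left side is invariant under the permutations of $\{3,\dots,m\}$ and changes sign under $(1\,2)$. Hence there is a constant $\omega$ with $\omega_{1j}=\omega=-\omega_{2j}$ for $j\ge3$, and the other $\omega_{ij}$ vanish.

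Take $h=x_1x_3x_4x_5$ in (\ref{eqconormal}). Since $f$ has no component in $V_I$ for $|I|=4$, the left side is zero and the right side is $3\omega\,b_{13}(\psi^{45},h)$. As
$$b_{13}(\psi^{45},h)=6h_{1345}\,(\psi^{45}_{4511}+\psi^{45}_{4533})\neq0,$$
we get $\omega=0$. Now take $h=\psi^{13}$. We obtain $q_{11}(\psi^{13})=q_{22}(\psi^{13})$. This is a contradiction, since $q_{11}(\psi^{13})=4(m-2)^2+12(m-2)\ge72$ and $q_{22}(\psi^{13})=24$.
\end{proof}

\subsection{The base of the projection}
Let $R_0$ be the representation of $\Gamma$ on the symmetric matrices with zero diagonal.

\begin{lemma}\label{lembase}
The group $\Gamma/\{\pm1\}$ acts faithfully on $\bP(R_0)$, and $V/D$ contains a copy of $R_0$. Moreover, $\calN_m$ is birational to $\bP(R_0)/\Gamma\times\bA^{2m+1}$.
\end{lemma}
\begin{proof}
An element of $\Gamma$ which acts on $R_0$ by a scalar preserves every pair $\{i,j\}$, so it is a sign change $(\epsilon_1,\dots,\epsilon_m)$. The products $\epsilon_i\epsilon_j$ for $i\ne j$ are all equal, and hence so are the $\epsilon_i$. Under (\ref{eqVI}), the classes of $x_ix_j(u_i+u_j)^{(d-2)/2}$ span a copy of $R_0$ in $\bigoplus V_{ij}$.

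A general symmetric matrix can be diagonalized by an element of $G$, uniquely up to $\Gamma$. Applying this to the first matrix of a pair, we see that $\calN_m$ is birational to $(R_0\oplus\bC^m\oplus\bC^m)/\Gamma$, where $\bC^m$ stands for the diagonal matrices. We regard this vector space as an open set of $\bP(R_0\oplus\bC^m\oplus\bC^m\oplus\bC)$ and apply Lemma \ref{lemnoname}.
\end{proof}

\section{Pairs of symmetric matrices}\label{sectpairs}
The invariant fields of the projective orthogonal groups were studied by Saltman \cite{saltman}, and the idea of reducing to the $2$-primary part of $m$ is not new. We include a proof of the following statement because we need a bound for the number of added variables.

\begin{proposition}\label{proppairs}
If $8\nmid m$, then $\calN_m\times\bA^e$ is rational.
\end{proposition}
\begin{proof}
Write $m=rs$ with $r\in\{1,2,4\}$ and $s$ odd. Since $m\ge5$, we have $s\ge3$. Let $X=\Sym^2W\oplus\Sym^2W$ and $F=\bC(X)^G$. The group $G/\{\pm1\}$ acts generically freely on $X$. The resulting torsor over $F$ defines a central simple algebra $A$ of degree $m$ with an orthogonal involution. The exponent of $A$ divides $2$ (\cite[Thm. 3.1]{kmrt}). Thus, the index of $A$ is a power of $2$, and it divides $r$.

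Let $\Fl$ be the variety of flags in $W$ of dimensions $r,2r,\dots,sr$. The field $\bC(X\times\Fl)^G$ is the function field of the $F$-variety of flags of right ideals of $A$ with these reduced dimensions. This projective homogeneous variety has an $F$-point, because the index of $A$ divides $r$. It is therefore $F$-rational, a big cell being an affine space over $F$ (see \cite[\S21]{borel}). On the other hand, $G$ has a dense orbit on $\Fl$. The stabilizer is $P=\Or(W_1)\times\dots\times\Or(W_s)$, for an orthogonal decomposition $W=W_1\oplus\dots\oplus W_s$ into subspaces of dimension $r$. We conclude that $\bC(X)^P$ is purely transcendental over $F$, of degree $\dim\Fl\le e$. It remains to show that $X/P$ is rational.

We decompose a pair $(S,S')\in X$ into blocks. For a general pair, the blocks $S_{\alpha1}:W_1\to W_\alpha$, $2\le\alpha\le s$, are isomorphisms. We use them to transport to $W_1$ the quadratic forms of $W_2,\dots,W_s$, as well as all the other blocks of $S$ and $S'$. The transported data are arbitrary, subject to the nondegeneracy of these quadratic forms, and they determine the pair up to $\Or(W_2)\times\dots\times\Or(W_s)$. Thus, $X/P$ is birational to $X_1/\Or(W_1)$, where $X_1$ is a direct sum of copies of $\Sym^2W_1$ and $\Lambda^2W_1$. Each of them occurs at least twice, because of the blocks $S'_{21}$ and $S'_{31}$.

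If $r=1$, the action on $X_1$ is trivial. If $r=2$, we diagonalize one of the symmetric matrices. This leaves a linear action of the abelian group $(\bZ/2)^2$, and the quotient is rational by Fischer's theorem (see \cite{cts}).

If $r=4$, the group acting is $\Or(4)/\{\pm1\}=(\SO(3)\times\SO(3))\rtimes\bZ/2$, and $\Lambda^2W_1$ is the sum of the standard representations of the two factors. The field of invariants of $\SO(3)\times\SO(3)$ on $(\Lambda^2W_1)^{\oplus2}$ is freely generated by the entries of two $2\times2$ Gram matrices, and $\bZ/2$ exchanges these matrices. Hence the action on $(\Lambda^2W_1)^{\oplus2}$ is generically free with rational quotient. By the no-name lemma \cite{bk,cts}, adding a representation to a generically free one changes the field of invariants by a purely transcendental extension. Thus, $X_1/\Or(4)$ is rational.
\end{proof}

\section{Proof of the main results}\label{sectproof}
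\subsection{Proof of Theorem \ref{mainthm1}}
The group $\Gamma/\{\pm1\}$ acts faithfully on $\bP(W)$. By Propositions \ref{propodd} and \ref{propreduction}, $\calM_{m,d}$ is birational to the product of $\bP(W)/\Gamma$ and an affine space. The ring $\bC[W]^\Gamma$ is freely generated by the elementary symmetric functions of $x_1^2,\dots,x_m^2$. Hence $\bP(W)/\Gamma$ is the weighted projective space $\bP(1,2,\dots,m)$, which is rational.\qed

\subsection{Proof of Theorem \ref{mainthm2}}
The subspace $V_\emptyset$ is admissible by Propositions \ref{propeven} and \ref{propquartic}. By Proposition \ref{propreduction} and Lemma \ref{lembase}, each of $\calM_{m,d}$ and $\calN_m$ is birational to the product of $\bP(R_0)/\Gamma$ and an affine space. We compare the dimensions. We have $\dim\calN_m+e=m(m+1)$ and
$$\dim V\ge\dim H_4=\frac{(m-1)(m+6)}{24}\,m(m+1)\ge\frac{11}{6}\,m(m+1).$$
Since $e+1\le\frac12m(m+1)$, it follows that
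$$\dim\calM_{m,d}=\dim V-1-e>\dim\calN_m+e.$$
Thus, $\calM_{m,d}$ is birational to $\calN_m\times\bA^l$ with $l>e$. This proves i), and ii) follows from Proposition \ref{proppairs}.\qed

\section{Further remarks}\label{sectremarks}
\subsection{Invariants of harmonic forms}
The field $\bC(V)^G$ is generated over $\bC(\bP(V))^G$ by a homogeneous rational invariant of least positive degree. Thus, in the cases of Theorem \ref{mainthm1} and of Theorem \ref{mainthm2} ii), the field of orthogonal invariants of harmonic forms is also purely transcendental.

\subsection{The remaining cases}
The hypothesis $d\ge7$ enters only in Lemma \ref{lemisotropic}. For $d=3$ and $d=5$, the multiplicity of $U$ in $V_1$ is $1$ and $2$ respectively, which is too small to force a solution of two quadratic equations. We do not know whether $\calM_{m,3}$ and $\calM_{m,5}$ are rational for all $m$.

For $d$ even and $8\mid m$, Theorem \ref{mainthm2} i) shows that $\calM_{m,d}$ can be rational only if $\calN_m$ is stably rational. Conversely, if $\calN_m$ is stably rational, then $\calM_{m,d}$ is rational for all large even $d$. The missing ingredient in this case is therefore the stable rationality of the invariant field of $\Or(m)/\{\pm1\}$.

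\end{document}
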